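# Order-optimal regularization without the noise level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a parameter choice rule for nonlinear variational regularization in Banach spaces that does not use the noise level and attains the same rate as rules that do. The only condition on the noise is a doubling condition, and the solution need not be self-similar. For linear problems in Hilbert spaces we prove a converse. On a scale-invariant noise class closed under high-pass filtering, an order-optimal noise-level-free method of any kind exists if and only if the class satisfies a Muckenhoupt condition. Gaussian noise satisfies the doubling condition almost surely for a large class of non-diagonal and nonlinear operators, and for white noise the rule attains the minimax order. Finally, we prove convergence of the original Hanke–Raus rule under the doubling condition, without source conditions.

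## 1. Introduction

Let $X,Y$ be Banach spaces, $\mathcal D\subset X$, $F:\mathcal D\to Y$, $R:\mathcal D\to[0,\infty)$ and $r>1$. We observe
$$g=F(x^\dagger)+e,$$
and $\delta=\|e\|$ is unknown. For $\alpha$ in the grid $\Gamma=\{2^{-j}:j\ge0\}$ we assume that a minimizer
$$x_\alpha\in\arg\min_{x\in\mathcal D}\ \|F(x)-g\|^r+\alpha R(x)$$
exists, and we fix one. Put
$$\rho_\alpha=\|F(x_\alpha)-g\|,\qquad \Theta(\alpha)=\rho_\alpha^r/\alpha,\qquad R^\dagger=R(x^\dagger).$$
The Hanke–Raus rule [6], also called the heuristic discrepancy principle, minimizes $\Theta$. By Bakushinskii's veto [1], every rule that ignores $\delta$ needs some condition on the noise.

### Previous results

**Known noise level.** Under a variational source condition with index function $\varphi$, the error is $O(\varphi(\delta))$ (Hofmann and Mathé [7]). This is the benchmark.

**Unknown noise level, variational regularization.** Q. Jin [10], extending [6, 9], analysed the Hanke–Raus rule under the condition
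$$\|F(x)-g\|\ge\kappa\delta \tag{J}$$
for all $x$ at which $R$ is subdifferentiable; see also [16]. He obtained convergence and a posteriori bounds. Condition (J) fails when these $F(x)$ are dense in $Y$.

Kindermann and Raik [15] replaced (J), for linear $F$, by an implicit "auto-regularisation" condition, which they verified for diagonal operators on $\ell^q$. Their rates concern the case $\varphi(t)=Ct$.

**Unknown noise level, Hilbert spaces.** For linear $F=A$, Kindermann and Neubauer [11, 12] proved convergence under Muckenhoupt conditions on the noise. For $x^\dagger\in\operatorname{Ran}(A^*A)^\mu$ the optimal rate is $\delta^\theta$, where $\theta=2\mu/(2\mu+1)$. The known rates are $\delta^{2\mu\theta}$ for minimizing $\Theta$ ($\mu\le\frac12$) and $\delta^{\mu\theta}$ for quasi-optimality ($\mu\le1$). Below saturation, optimal rates were known only under an additional self-similarity condition on $x^\dagger$ [11, 14], or for random $x^\dagger$ [2, 8].

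Raus and Hämarik [17] showed that some local minimizer of the quasi-optimality function is nearly optimal. Their rules for selecting it are supported by experiments.

### What is new

1. A noise-level-free rule attains $O(\varphi(\delta))$ for every concave $\varphi$, without self-similarity (Theorems 1 and 2). To my knowledge this is new even for linear Tikhonov regularization under the Muckenhoupt condition.
2. The Muckenhoupt condition is necessary and sufficient for order optimality among all methods (Theorem 4).
3. The rule has one constant, which depends on the doubling constant of the noise. It can be removed at the cost of a factor $\log\log(1/\delta)$, and an unbounded loss is then unavoidable. For linear problems and a fixed noise direction it can be removed at no cost in the rate (Corollary 3, Theorem 5).
4. The noise condition holds almost surely for white and coloured Gaussian noise, with no diagonal structure (Theorem 6).
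5. The unmodified Hanke–Raus rule converges under the same condition, for instance with a $BV$ penalty (Theorem 8).

## 2. The rule and its rates

Errors are measured by a symmetric loss $\ell\ge0$ satisfying
$$\ell(x,x'')\le c\,\bigl(\ell(x,x')+\ell(x',x'')\bigr)$$
for some $c\ge1$. The main example is $\ell(x,x')=\|x-x'\|^q$ with $q\ge1$ and $c=2^{q-1}$.

**Rule.** Fix a nonincreasing function $K:\Gamma\to[1,\infty)$, for example a constant. Let $\alpha_*\in\Gamma$ minimize
$$\Psi(\alpha)=K(\alpha)\Theta(\alpha)+\sup_{\beta\in\Gamma,\ \beta\le\alpha}\bigl[\ell(x_\alpha,x_\beta)-K(\beta)\Theta(\beta)\bigr]_+ ,$$
and put $x_*=x_{\alpha_*}$.

The form of $\Psi$ comes from the Goldenshluger–Lepski method [5], which uses a known bound on the propagated noise. We replace that bound by the Hanke–Raus functional. A related comparison of $\|x_\alpha-x_\beta\|$ with a heuristic functional at $\beta$ appears in the a posteriori estimates of [17].

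Throughout, $\Lambda\ge1$, $0<\kappa\le1$, and $\varphi:[0,\infty)\to[0,\infty)$ is concave and nondecreasing. Thus $\varphi(\lambda t)\le\lambda\varphi(t)$ for $\lambda\ge1$. For $\eta>0$ and $M\ge\eta^r$, let $\bar\alpha(\eta,M)$ be the grid point with
$$2M\le\eta^r/\bar\alpha<4M .$$

The noise enters through the nonincreasing functions
$$D_R(t)=\inf\{\|F(x)-g\|:R(x)\le R^\dagger+t\},\qquad D(t)=\inf\{\|F(x)-g\|:\|x-x^\dagger\|\le t\},$$
where $x$ ranges over $\mathcal D$. Our condition is that doubling $t$ reduces the best residual by at most a fixed factor. If (J) holds on $\mathcal D$, both functions take values in $[\kappa\delta,\delta]$, so they satisfy this condition. Unlike (J), it allows them to tend to zero.

**Theorem 1.** Assume the variational source condition
$$\Lambda^{-1}\ell(x,x^\dagger)\le R(x)-R^\dagger+\varphi(\|F(x)-F(x^\dagger)\|)\qquad(x\in\mathcal D). \tag{V1}$$
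Let $\delta>0$, $M=\varphi(\delta)+\delta^r$ and $\bar\alpha=\bar\alpha(\delta,M)$. Suppose that
$$D_R(2t)\ge\kappa D_R(t)\qquad(t\ge M)$$
and $K(\bar\alpha)\ge2c\Lambda\kappa^{-r}$. Then every minimizer of $\Psi$ satisfies
$$\ell(x_*,x^\dagger)\le56\,c\,K(\bar\alpha)\,\bigl(\varphi(\delta)+\delta^r\bigr).$$
A minimizer exists if $D_R$ never vanishes.

No convexity, differentiability or further nonlinearity condition is assumed.

The next theorem uses $D$, which for linear problems does not depend on $x^\dagger$. It also replaces $\delta$ by an effective noise level $\eta$ that can be much smaller.

**Theorem 2.** Let $\ell(x,x')=\|x-x'\|^q$. Assume that for all $x,x'\in\mathcal D$,
$$\Lambda^{-1}\|x-x^\dagger\|^q-\Lambda\|x'-x^\dagger\|^q\le R(x)-R(x')+\varphi(\|F(x)-F(x')\|). \tag{V2}$$
Let $s\ge0$ and $\eta>0$. Suppose that some $u\in\mathcal D$ has $\|u-x^\dagger\|\le s$ and $\|F(u)-g\|\le\eta$, and that
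$$D(2t)\ge\kappa D(t)\qquad(t\ge s). \tag{D}$$
Put $M=\Lambda s^q+\varphi(\eta)+\eta^r$ and $\bar\alpha=\bar\alpha(\eta,M)$. Let $n$ be the least integer with $2^{nq}\ge2\Lambda^2$, and set
$$K_0(\kappa)=c\max\{2^{nq},\,2\Lambda\kappa^{-nr}\}.$$
If $K(\bar\alpha)\ge K_0(\kappa)$, then every minimizer of $\Psi$ satisfies
$$\|x_*-x^\dagger\|^q\le56\,c\,K(\bar\alpha)\,M .$$
A minimizer exists if $D$ never vanishes.

Section 3 shows that (V2) holds with the usual $\varphi$ for Hilbert and $\ell^1$ penalties.

### Three lemmas

The first lemma holds for any family $(x_\alpha)$ and any function $\Theta\ge0$. It requires $\Theta$ to control the error only below a reference parameter $\bar\alpha$. This is why self-similarity is not needed.

**Lemma A.** Suppose that $\bar\alpha\in\Gamma$ and $E,H\ge0$ satisfy
$$\Theta(\bar\alpha)\le E,\qquad \ell(x_\beta,x^\dagger)\le H\bigl(E+\Theta(\beta)\bigr)\quad(\beta\le\bar\alpha).$$
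If $\bar K:=K(\bar\alpha)\ge cH$, then $\Psi(\bar\alpha)\le4\bar KE$, and every minimizer of $\Psi$ satisfies $\ell(x_*,x^\dagger)\le7c\bar KE$.

*Proof.* We have $\ell(x_{\bar\alpha},x^\dagger)\le2HE$. Hence, for $\beta\le\bar\alpha$,
$$\ell(x_{\bar\alpha},x_\beta)\le cH(3E+\Theta(\beta))\le3\bar KE+K(\beta)\Theta(\beta).$$
So $\Psi(\alpha_*)\le\Psi(\bar\alpha)\le4\bar KE$.

If $\alpha_*\le\bar\alpha$, then $\ell(x_*,x^\dagger)\le HE+\Psi(\alpha_*)\le5\bar KE$.

If $\alpha_*>\bar\alpha$, take $\beta=\bar\alpha$ in the supremum defining $\Psi(\alpha_*)$. This gives $\ell(x_*,x_{\bar\alpha})\le\Psi(\alpha_*)+\bar KE\le5\bar KE$. Therefore $\ell(x_*,x^\dagger)\le c(5\bar KE+2HE)\le 7c\bar KE$. ∎

**Lemma B.** Let $\eta>0$, $M\ge\eta^r$ and $\|F(u)-g\|\le\eta$. Suppose that
$$R(u)-R(x)\le M\bigl(1+\|F(x)-g\|/\eta\bigr)\qquad(x\in\mathcal D).$$
Then $\bar\alpha=\bar\alpha(\eta,M)$ satisfies $\Theta(\bar\alpha)\le8M$, and $\rho_\beta\le3\eta$ for all $\beta\le\bar\alpha$.

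*Proof.* Put $m=\eta^r/\bar\alpha\in[2M,4M)$ and $P=\rho_{\bar\alpha}/\eta$. Comparing $x_{\bar\alpha}$ with $u$ gives
$$mP^r=\Theta(\bar\alpha)\le m+M(1+P)\le m(3+P)/2 .$$
If $P\ge1$, then $P\le P^r\le(3+P)/2$. So $P\le3$ in all cases, and $\Theta(\bar\alpha)\le8M$. Finally, the minimality of $x_\beta$ and $x_{\bar\alpha}$ gives $(\beta^{-1}-\bar\alpha^{-1})(\rho_\beta^r-\rho_{\bar\alpha}^r)\le0$. ∎

Minimality also gives, for every $x'\in\mathcal D$,
$$R(x_\beta)-R(x')\le\|F(x')-g\|^r/\beta. \tag{1}$$

**Lemma C.** If $t=R(x_\beta)-R^\dagger>0$ and $D_R(t)\ge\kappa D_R(t/2)$, then $t\le2\kappa^{-r}\Theta(\beta)$.

*Proof.* Apply (1) to all $x'$ with $R(x')\le R^\dagger+t/2$. This gives $t/2\le D_R(t/2)^r/\beta$. Now use $D_R(t/2)\le D_R(t)/\kappa\le\rho_\beta/\kappa$. ∎

### Proof of Theorem 1

By (V1) and concavity, Lemma B applies with $u=x^\dagger$ and $\eta=\delta$. Lemma C applies whenever $R(x_\beta)-R^\dagger>2M$, so for all $\beta$,
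$$R(x_\beta)-R^\dagger\le2M+2\kappa^{-r}\Theta(\beta). \tag{2}$$
For $\beta\le\bar\alpha$ we have $\|F(x_\beta)-F(x^\dagger)\|\le4\delta$. Thus (V1) gives
$$\ell(x_\beta,x^\dagger)\le\Lambda\bigl(6M+2\kappa^{-r}\Theta(\beta)\bigr).$$
Lemma A with $E=8M$ and $H=2\Lambda\kappa^{-r}$ yields the bound.

For existence, suppose that $\Theta$ is bounded along a sequence $\beta\to0$. Then $\rho_\beta\to0$, while $R(x_\beta)$ stays bounded by (2). This is impossible if $D_R>0$. Hence $\Psi(\beta)\ge\Theta(\beta)\to\infty$. Since $\Psi(\bar\alpha)<\infty$, the minimum is attained. ∎

### Proof of Theorem 2

Taking $x'=u$ in (V2) shows that Lemma B applies. Let $\beta\le\bar\alpha$ and $\tau=\|x_\beta-x^\dagger\|$. If $\tau\le2^ns$, then $\tau^q\le2^{nq}M$.

Otherwise $t=2^{-n}\tau>s$, and (D) gives
$$D(t)\le\kappa^{-n}D(\tau)\le\kappa^{-n}\rho_\beta .$$
Choose $x'$ with $\|x'-x^\dagger\|\le t$ whose residual is at most $\eta$ and arbitrarily close to $D(t)$. This is possible because $u$ competes in the infimum. Then $\|F(x_\beta)-F(x')\|\le4\eta$, so (V2) and (1) give
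$$\frac{\tau^q}{2\Lambda}\le\frac{\tau^q}{\Lambda}-\Lambda t^q\le\kappa^{-nr}\Theta(\beta)+4M .$$
Lemma A applies with $E=8M$ and $H=K_0(\kappa)/c$. Existence follows as before, since bounded $\Theta(\beta)$ forces bounded $\tau$. ∎

Both proofs remain valid on any finite initial segment of $\Gamma$ that contains $\bar\alpha$.

## 3. Examples and the choice of $K$

Write $z=x-x^\dagger$ and $z'=x'-x^\dagger$.

**Hilbert penalties.** Let $X$ be a Hilbert space and $R(x)=\|x\|^2$. Then
$$R(x)-R(x')=\|z\|^2-\|z'\|^2+2\langle x^\dagger,x-x'\rangle .$$
So (V2) holds with $q=\Lambda=2$ whenever
$$2|\langle x^\dagger,x-x'\rangle|\le\tfrac14\|x-x'\|^2+\varphi(\|F(x)-F(x')\|). \tag{3}$$
For linear $F$ on $X$, inserting $x^\dagger\pm(x-x')/4$ into (V1) gives (3) with $4\varphi$. In this case (V2) is no additional assumption.

More generally, suppose that for some $0<\vartheta\le1$,
$$|\langle x^\dagger,x-x'\rangle|\le C\|x-x'\|^{1-\vartheta}\|F(x)-F(x')\|^\vartheta .$$
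Then Young's inequality gives (3) with
$$\varphi(t)=C't^{2\vartheta/(1+\vartheta)}. \tag{4}$$
By interpolation, this covers $F=A$ and $x^\dagger\in\operatorname{Ran}(A^*A)^\mu$ with $\vartheta=2\mu\le1$.

**The $\ell^1$ penalty.** Let $X=\ell^1$ and $R(x)=\|x\|_1$. Assume, as in [3], that $\sum_{k\le n}|x_k-x_k'|\le\gamma_n\|F(x)-F(x')\|$ for each $n$. For every $k$,
$$|x_k|-|x'_k|\ge|z_k|-|z'_k|-2\min\{|x_k-x'_k|,\,|x_k^\dagger|\}.$$
Summing gives (V2) with $q=\Lambda=1$ and the index function of [3],
$$\varphi(t)=2\inf_n\Bigl(\gamma_nt+\sum_{k>n}|x_k^\dagger|\Bigr).$$

**Arbitrary convex penalties.** The source condition of [10] implies $R^\dagger-R(x)\le\varphi(\|F(x)-F(x^\dagger)\|)$. Hence (V1) holds for $\ell(x,x')=|R(x)-R(x')|$, with $\Lambda=1$ and $2\varphi$.

For linear $F$ and convex $\mathcal D$, Theorem 1 then also bounds the Jensen gap $R(x_*)+R^\dagger-2R(w)$, where $w=(x_*+x^\dagger)/2$. If $\rho_{\alpha_*}\le\delta$, then $R(w)\ge R^\dagger-\varphi(\delta)$. Otherwise $w$ has a smaller residual than $x_*$, so $R(w)\ge R(x_*)$. In both cases the gap is at most $|R(x_*)-R^\dagger|+2\varphi(\delta)$.

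### Linear problems

Let $F=A$ be bounded and linear, with $\mathcal D=X$. Then $D=D_e$, where
$$D_e(t)=\inf_{\|z\|\le t}\|e-Az\| .$$
For $L\ge1$, define the cone
$$\mathcal N(\kappa,L)=\{e\in Y:\ D_e(2t)\ge\kappa D_e(t)\text{ for all }t\ge L\|e\|\}.$$

**Corollary 3.** Assume (V2) with $\varphi\ne0$. Let $e\in\mathcal N(\kappa,L)$ with $D_e>0$ and $\delta\le1$.

**(a)** If $K$ is a constant with $K\ge K_0(\kappa)$, then $\|x_*-x^\dagger\|^q\le C\varphi(\delta)$.

**(b)** If $K(\alpha)=\log\log(16/\alpha)$, then $\|x_*-x^\dagger\|^q\le C\varphi(\delta)\log\log(1/\delta)$ for $\delta\le\delta_0$.

In (a) and (b), $C$ and $\delta_0$ depend only on $K,\kappa,L,\Lambda,q,r,\varphi$.

**(c)** Let $e=\varepsilon\xi$ with $\xi$ fixed, and take $K=K_0(\hat\kappa)$, where
$$\hat\kappa=\tfrac12\liminf_{t\to\infty}D_g(3t)/D_g(t)$$
is determined by the data. Then $\|x_*-x^\dagger\|^q=O(\varphi(\delta))$ as $\varepsilon\to0$.

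*Proof.* Use Theorem 2 with $u=x^\dagger$, $\eta=\delta$ and $s=L\delta$. Since $\varphi(\delta)\ge\varphi(1)\delta$, we have $M\asymp\varphi(\delta)$ and $\delta^r\lesssim\bar\alpha\lesssim\delta^{r-1}$. This gives (a) and (b).

For (c), let $k=\liminf_{t\to\infty}D_\xi(2t)/D_\xi(t)>0$ and $h=\|x^\dagger\|$. We have $D_e(t+h)\le D_g(t)\le D_e(t-h)$. Hence, for $t\ge5h$,
$$\frac{D_e(4(t-h))}{D_e(t-h)}\le\frac{D_g(3t)}{D_g(t)}\le\frac{D_e(2(t+h))}{D_e(t+h)} .$$
Since $D_e(t)=\varepsilon D_\xi(t/\varepsilon)$, it follows that $k^2\le2\hat\kappa\le k$. So $K_0(k/2)\le K\le K_0(k^2/2)$. Also $\xi\in\mathcal N(k/2,L')$ for some $L'$, and (a) applies. ∎

## 4. Exactly when order optimality is possible

In this section $X,Y$ are Hilbert spaces, $\dim X=\infty$, and $A$ is compact and injective with $\|A\|\le1$. Let $P_\alpha$ and $Q_\alpha$ be the spectral projections of $AA^*$ and $A^*A$ for the interval $[0,\alpha]$. Put
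$$X_\mu=\{(A^*A)^\mu w:\|w\|\le1\},\qquad\theta(\mu)=\frac{2\mu}{2\mu+1}.$$

A *method* is an arbitrary map $S:Y\to X$. It is *order optimal for $X_\mu$ on $\mathcal N\subset Y$* if, for some $C$,
$$\|S(Ax+e)-x\|\le C\|e\|^{\theta(\mu)}\qquad(x\in X_\mu,\ e\in\mathcal N,\ \|e\|\le1).$$
For a single known $X_\mu$, least squares over $X_\mu$ achieves this for all noise. The question is whether a method can adapt to unknown smoothness.

A *noise class* is a set $\mathcal N\subset Y$ that is invariant under positive scalars and under every $P_\alpha$. The first requirement says that the class carries no information on the size of the noise. The second says that admissible noise stays admissible when its low frequencies are removed. An example is the Muckenhoupt class of [11, 14],
$$\mathcal M_L=\{e:\ \|A^{-1}(I-P_\alpha)e\|^2\le L\|P_\alpha e\|^2/\alpha\ \text{ for all }\alpha>0\}.$$

**Theorem 4.** For a noise class $\mathcal N$ the following are equivalent.

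1. Some method is order optimal on $\mathcal N$ for two sets $X_{\mu_1},X_{\mu_2}$ with $0<\mu_1<\mu_2$.
2. There is $L\ge1$ such that for all $e\in\mathcal N$ and $\alpha>0$,
$$\|A^{-1}(I-P_\alpha)e\|^2\le L\bigl(\|P_\alpha e\|^2/\alpha+\|e\|^2\bigr). \tag{M}$$
3. $\mathcal N\subset\mathcal N(\kappa,L')$ for some $\kappa$ and $L'$.
4. Some method satisfies, for all $x\in X$ and $e\in\mathcal N$,
$$\|S(Ax+e)-x\|^2\le C\inf_{\alpha\in\Gamma}\bigl(\|Q_\alpha x\|^2+\|P_\alpha e\|^2/\alpha\bigr)+C\|e\|^2 .$$

The method in 4 is order optimal for every $X_\mu$, $\mu>0$.

*Proof.* For fixed $e$ write $\delta=\|e\|$ and
$$V(\alpha)=\|A^{-1}(I-P_\alpha)e\|^2,\qquad b(\alpha)=\|P_\alpha e\|^2/\alpha,\qquad G=V+b .$$
By the spectral theorem and Fubini's theorem,
$$G(\alpha)=\|\max(\alpha,AA^*)^{-1/2}e\|^2=\int_\alpha^\infty b(u)\frac{du}u\le\frac{\delta^2}\alpha. \tag{5}$$

**1 ⇒ 2.** Let $\omega=\mu_1/\mu_2<1$. We first show that
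$$V(\alpha)\le C_1\bigl(\alpha^{-\omega}\delta^2+b(\alpha)\bigr)\qquad(e\in\mathcal N,\ 0<\alpha\le1). \tag{6}$$
Let $z=A^{-1}(I-P_\alpha)e$, which we may assume is nonzero. Rescale $e$ so that $\|z\|=\alpha^{\mu_1}$. Then $z\in X_{\mu_1}$. If $\delta>1$, (6) is trivial.

Otherwise, the data $e$ have two admissible explanations, $e=A0+e=Az+P_\alpha e$. Hence
$$\alpha^{\mu_1}=\|z\|\le\|S(e)\|+\|S(e)-z\|\le C\delta^{\theta(\mu_2)}+C\|P_\alpha e\|^{\theta(\mu_1)} .$$
One of the last two terms is at least $\alpha^{\mu_1}/2$. In the first case $\delta^2\gtrsim\alpha^\omega\|z\|^2$. In the second, $\|P_\alpha e\|^2\gtrsim\alpha\|z\|^2$. This proves (6).

Next we remove the factor $\alpha^{-\omega}$. Put $C_2=C_1+1$ and $T=\exp(2C_2)$, and choose $\alpha_1\le1$ with $C_1T\alpha_1^{1-\omega}\le1$. For $\alpha\le\alpha_1$, applying (6) to $P_{T\alpha}e\in\mathcal N$ gives
$$V(\alpha)-V(T\alpha)\le b(T\alpha)+C_1b(\alpha).$$
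Therefore
$$\int_\alpha^{T\alpha}b(u)\frac{du}u=G(\alpha)-G(T\alpha)\le C_2\,b(\alpha)\qquad(\alpha\le\alpha_1). \tag{7}$$

Let $W(\alpha)=\int_\alpha^{\alpha_1}b(u)\,du/u$. If $T\alpha\le\alpha_1$, integrate (7) over $[\alpha,\alpha_1]$ with respect to logarithmic measure. By Fubini's theorem,
$$(\log T)\,W(T\alpha)\le C_2W(\alpha),$$
that is, $W(T\alpha)\le W(\alpha)/2$. Using (7) again,
$$W(\alpha)\le2\bigl(W(\alpha)-W(T\alpha)\bigr)\le2C_2b(\alpha).$$
If $\alpha\le\alpha_1<T\alpha$, the bound $W(\alpha)\le 2C_2b(\alpha)$ is immediate from (7). Together with (5), we obtain $G(\alpha)\le2C_2b(\alpha)+\delta^2/\alpha_1$ for all $\alpha>0$. This gives (M).

**2 ⇒ 3.** By (M) and (5), $G-L\delta^2\le-(L+1)\alpha G'$ almost everywhere. So $\alpha^{1/(L+1)}(G(\alpha)-L\delta^2)$ is nonincreasing.

Let $t>0$ with $t^2\ge2L\delta^2$, let $\rho>D_e(2t)$, and put $\alpha=\rho^2/t^2$. Choose $z$ with $\|z\|\le2t$ and $\|e-Az\|\le\rho$. By (5),
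$$G(\alpha)^{1/2}\le\|z\|+\rho/\sqrt\alpha\le3t .$$
With $T=18^{L+1}$, monotonicity gives $G(T\alpha)\le9t^2/18+L\delta^2\le t^2$. Thus $A^{-1}(I-P_{T\alpha})e$ has norm at most $t$ and residual at most $\sqrt T\rho$. Hence $D_e(t)\le\sqrt T\,D_e(2t)$.

**3 ⇒ 1.** Images of closed balls under $A$ are closed, so $D_e>0$ whenever $g\notin\operatorname{Ran}A$. For such $g$ use our rule with $R=\|\cdot\|^2$ and $r=2$. By Corollary 3(a) and (4), it has the optimal rate for all $\mu\le\frac12$.

For $g\in\operatorname{Ran}A$ put $S(g)=A^{-1}g$. Then $D_e$ vanishes for large $t$. By doubling it vanishes at $L'\delta$, so the error is at most $L'\delta$.

**2 ⇒ 4.** For $g\in\operatorname{Ran}A$ put $S(g)=A^{-1}g$. Then $b(\alpha)\le\|Q_\alpha A^{-1}e\|^2\to0$ as $\alpha\to0$, and (M) gives $\|A^{-1}e\|^2\le L\delta^2$.

Otherwise, apply our rule to the spectral cut-off $x_\alpha=A^{-1}(I-P_\alpha)g$, with squared-norm loss, $\Theta(\alpha)=\|P_\alpha g\|^2/\alpha$ and $K=4L+2$. The function $B(\alpha)=\|Q_\alpha x\|^2$ is nondecreasing, and $\|P_\alpha Ax\|^2\le\alpha B(\alpha)$. So $\Theta\le2(B+b)$ and $b\le2(B+\Theta)$. By (M),
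$$\|x_\beta-x\|^2=B(\beta)+V(\beta)\le(2L+1)\bigl(B(\beta)+\Theta(\beta)+\delta^2\bigr).$$
Lemma A therefore applies at every $\bar\alpha\in\Gamma$, with $H=2L+1$ and $E=2B(\bar\alpha)+2b(\bar\alpha)+\delta^2$.

A minimizer of $\Psi$ exists. Indeed, $e\notin\operatorname{Ran}A$ forces $G(\alpha)\to\infty$ as $\alpha\to0$. By (M), $b\to\infty$, and so $\Theta\to\infty$.

**4 ⇒ 1.** For $x\in X_\mu$ we have $\|Q_\alpha x\|\le\alpha^\mu$. Take $\alpha\asymp\delta^{2/(2\mu+1)}$, or let $\alpha\to0$ if $\delta=0$. This works for every $\mu>0$. ∎

Let $(\sigma_k,v_k,u_k)$ be a singular system of $A$. Under (M), the data need not determine even the order of magnitude of $\delta$. For example, let $\sigma_k=4^{-k}$ and $g=\varepsilon\sum_k2^{-k}u_k$. These data arise from $x^\dagger=0$ with $\delta\asymp\varepsilon$. Splitting the sum at $2^k\asymp1/\varepsilon$ shows that they also arise from $\|x^\dagger\|\asymp1$ with $\delta\asymp\varepsilon^2$. In both cases the noise lies in $\mathcal M_4$.

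The next theorem shows that the extra factor in Corollary 3(b) cannot be replaced by a constant.

**Theorem 5.** Let $0<\mu_1<\mu_2$. No single method is order optimal for both $X_{\mu_1}$ and $X_{\mu_2}$ on every $\mathcal M_L$, even with constants $C_L$ depending on $L$.

*Proof.* Suppose that $S$ is such a method. Given $n=n_0$, choose $n_1<n_2<\dots$ with $\sigma_{n_{j+1}}\le\sigma_{n_j}/4$, and put $f=\sum_{j\ge1}2^{-j}u_{n_j}$. For $j\ge0$ and $\sigma_{n_{j+1}}^2\le\alpha<\sigma_{n_j}^2$,
$$\alpha\sum_{i=0}^j4^{-i}\sigma_{n_i}^{-2}\le\tfrac43\,4^{-j}=4\sum_{i>j}4^{-i}.$$
Hence $f\in\mathcal M_4$, and $u_n+\epsilon f\in\mathcal M_{4/\epsilon^2}$ for $0<\epsilon\le1$.

Fix $\epsilon$ with $C_4\epsilon^{\theta(\mu_1)}\le\frac12$. For large $n$, let
$$z=\sigma_n^{2\mu_1}v_n\in X_{\mu_1},\qquad g=\sigma_n^{2\mu_1+1}(u_n+\epsilon f).$$
Reading $g$ as $Az$ plus noise gives $\|S(g)-z\|\le\|z\|/2$. Reading $g$ as pure noise gives
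$$\|S(g)\|\le C_{4/\epsilon^2}\,(2\sigma_n^{2\mu_1+1})^{\theta(\mu_2)}=o(\|z\|)\qquad(n\to\infty).$$
These bounds contradict each other. ∎

## 5. Gaussian noise

Let $(\psi_k)_{k\in\mathbb Z^d}$ be the real trigonometric basis on the torus $\mathbb T^d$, and let $\zeta_k$ be independent standard Gaussians. Consider
$$e=\varepsilon\xi,\qquad\xi=\sum_k\tau_k\zeta_k\psi_k,\qquad\tau_k\asymp(1+|k|)^{-\gamma-d/2}.$$
White noise has $\gamma=-d/2$. Fix $2\le p<\infty$ and $m<\gamma<a$. With $B^s_{p,q}$ denoting Besov spaces, assume:

- **(A1)** $B^m_{p,1}\hookrightarrow Y\hookrightarrow B^m_{1,\infty}$.
- **(A2)** $\|F(x)-F(x^\dagger)\|_{B^a_{1,\infty}}\le C\|x-x^\dagger\|$ on $\mathcal D$.
- **(A3)** Every $v\in B^a_{p,1}$ equals $F(x)-F(x^\dagger)$ for some $x\in\mathcal D$ with $\|x-x^\dagger\|\le C\|v\|_{B^a_{p,1}}$. If $\mathcal D$ is bounded, this is required only for small $v$.

Conditions (A2) and (A3) hold if $\mathcal D=X$, $B^\sigma_{p,1}\hookrightarrow X\hookrightarrow B^\sigma_{1,\infty}$, and $F$ is an invertible elliptic pseudodifferential operator of order $\sigma-a$. This includes $X=L^q$ with $q\le p$, the wavelet-$\ell^1$ spaces $B^\sigma_{1,1}$, and $BV$.

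**Theorem 6.** Assume (A1)–(A3). There are deterministic $\kappa,t_1>0$ and an almost surely finite $T$ such that, whenever $T\varepsilon\le t_1$,
$$D(2t)\ge\kappa D(t)>0\qquad(t\ge T\varepsilon).$$
Moreover, with deterministic constants,
$$D(t)\asymp\varepsilon\,(t/\varepsilon)^{-(\gamma-m)/(a-\gamma)}\qquad(T\varepsilon\le t\le t_1). \tag{8}$$

*Proof.* Let $\Delta_j$ be the Littlewood–Paley blocks. At each point, $\Delta_j\xi$ is Gaussian with variance $\asymp2^{-2j\gamma}$. So its $L^1$ and $L^p$ norms have expectations $\asymp2^{-j\gamma}$.

By Bernstein's inequality, both norms are Lipschitz functions of $(\zeta_k)$, with constant
$$\lesssim2^{-j(\gamma+d/2)}2^{jd(1/2-1/p)}=2^{-j\gamma}2^{-jd/p}.$$
Gaussian concentration and the Borel–Cantelli lemma give deterministic $c_1,c_2>0$ such that, almost surely for all large $j$,
$$\|\Delta_j\xi\|_{L^1}\ge c_12^{-j\gamma},\qquad\|\Delta_j\xi\|_{L^p}\le c_22^{-j\gamma}.$$

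*Upper bound.* For $J$ beyond a random threshold, $v=\varepsilon\sum_{j\le J}\Delta_j\xi$ satisfies
$$\|v\|_{B^a_{p,1}}\lesssim\varepsilon2^{J(a-\gamma)},\qquad\|e-v\|_Y\lesssim\varepsilon2^{-J(\gamma-m)},$$
with deterministic constants. Take $2^{J(a-\gamma)}$ comparable to a small multiple of $t/\varepsilon$ and use (A3). This gives the upper bound in (8). It holds for all $t\ge T\varepsilon$ if (A3) is global.

*Lower bound.* If $\|x-x^\dagger\|\le t$, then (A1) and (A2) give, for large $j$,
$$\|F(x)-g\|_Y\gtrsim2^{jm}\bigl(c_1\varepsilon2^{-j\gamma}-Ct2^{-ja}\bigr).$$
Take the least $j$ with $c_1\varepsilon2^{j(a-\gamma)}\ge2Ct$. This gives the lower bound in (8) for all $t\ge T\varepsilon$.

Doubling follows at every $t$ where the upper bound holds. It remains to treat bounded $\mathcal D$ and $t\ge t_1$. Choose $t_2\ge t_1$ with $\|x-x^\dagger\|\le t_2$ on $\mathcal D$. Then $D(2t)\ge D(t_2)\gtrsim D(t_1)\ge D(t)$. ∎

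**Corollary 7.** In addition, let $X=L^2$, $R=\|\cdot\|^2$, $Y=H^m$ and $r=2$, and assume
$$\|x-x'\|_{H^{m-a}}\le C\|F(x)-F(x')\|_{H^m}\qquad(x,x'\in\mathcal D). \tag{9}$$
Let $K\ge K_0(\kappa)$ be constant. If $x^\dagger\in H^\nu$ with $0<\nu\le a-m$, then almost surely
$$\|x_*-x^\dagger\|_{L^2}=O\bigl(\varepsilon^{\nu/(\nu+a-\gamma)}\bigr).$$
With $K(\alpha)=\log\log(16/\alpha)$, the same holds up to a factor $(\log\log(1/\varepsilon))^{1/2}$.

*Proof.* By Sobolev interpolation and (4), condition (V2) holds with $\varphi(t)=Ct^{2\nu/(\nu+a-m)}$. Put $N=\varepsilon^{-1/(\nu+a-\gamma)}$ and $s=N^{-\nu}$. Then $s\to0$ and $s/\varepsilon=N^{a-\gamma}\to\infty$. By Theorem 6, Theorem 2 applies for small $\varepsilon$ with $\eta\asymp N^{-(\nu+a-m)}$. We get $M\asymp N^{-2\nu}$ and $\bar\alpha\asymp N^{-2(a-m)}$. ∎

For white noise this is the classical minimax order $\varepsilon^{\nu/(\nu+a+d/2)}$; see [4]. The second version of the rule uses none of $\varepsilon$, $\nu$ or the covariance, beyond the choice of some $m<\gamma$.

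**A nonlinear example.** Let $F(x)=u$ solve $-\Delta u+xu=f$ on $\mathbb T^d$, with $d\le3$ and $f\in L^2$. This is the periodic version of the coefficient problem in [10]. Suppose that $-\Delta+x^\dagger:H^2\to L^2$ is invertible and $u^\dagger=F(x^\dagger)>0$.

The derivative $h\mapsto-(-\Delta+x^\dagger)^{-1}(hu^\dagger)$ is an isomorphism $L^2\to H^2$. By the inverse function theorem, (A2) and (A3) hold with $a=p=2$ on a small closed ball $\mathcal D$ around $x^\dagger$. Since $H^2$ is an algebra, the identity
$$(x-x')F(x')=-(-\Delta+x)\bigl(F(x)-F(x')\bigr)$$
gives (9) with $m=0$. So Corollary 7 applies for $0<\gamma<2$.

**Severely ill-posed problems.** In the setting of Section 4, let $\sup_k\sigma_{k+1}/\sigma_k<1$ and $e=\sum_kk^{-\omega}\zeta_ku_k$ with $\omega>\frac12$. Almost surely, $\zeta_k^2=O(\log k)$ and $\sum_{n<k\le2n}\zeta_k^2\gtrsim n$. So for $\sigma_{n+1}^2\le\alpha<\sigma_n^2$,
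$$\alpha V(\alpha)\lesssim n^{-2\omega}\log(n+1)\lesssim n^{1-2\omega}\lesssim\|P_\alpha e\|^2 .$$
Thus $e\in\mathcal M_L$ for an almost surely finite $L$. In contrast, the noise condition used for quasi-optimality fails almost surely for geometrically decaying singular values [13].

## 6. The original Hanke–Raus rule

Minimizing $\Theta$ alone is not order optimal, even under (J). To see this, take quadratic Tikhonov regularization with $\sigma_1=1$, $\ker A^*\ne\{0\}$ and $\mu<\frac12$. Put
$$\lambda=\sigma_n^2,\qquad h=\lambda^{\mu+1/2},\qquad x^\dagger=v_1+\lambda^\mu v_n\in\sqrt2X_\mu,$$
and let $e\in\ker A^*$ with $\delta=6\lambda$. Then
$$\Theta(\alpha)=\frac{\alpha}{(1+\alpha)^2}+\frac{h^2\alpha}{(\lambda+\alpha)^2}+\frac{36\lambda^2}{\alpha}.$$
For large $n$, we have $\Theta\le4h$ at the grid point in $[h,2h)$, whereas $\Theta\ge6h$ for $\alpha\le\lambda$. The selected parameter therefore exceeds $\lambda$. Its error is at least $\lambda^\mu/2\asymp\delta^\mu$, which is much larger than $\delta^{\theta(\mu)}$.

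The rule does converge under the doubling condition.

**Theorem 8.** Assume that $R$ is norm-continuous at $x^\dagger$ and that, for some $q\ge1$,
$$C^{-1}\|x-x^\dagger\|^q-C\le R(x)\le C(1+\|x-x^\dagger\|^q)\qquad(x\in\mathcal D).$$
Assume also that
$$F(x_n)\to F(x^\dagger)\quad\Longrightarrow\quad\liminf R(x_n)\ge R^\dagger. \tag{10}$$
Let $g_n\to F(x^\dagger)$ be data with $D(2t)\ge\kappa D(t)>0$ for $t\ge s_n$, where $s_n\to0$. Then $\Theta$ has a minimizer on $\Gamma$ for large $n$, and the corresponding solutions $\hat x_n$ satisfy
$$F(\hat x_n)\to F(x^\dagger),\qquad R(\hat x_n)\to R^\dagger .$$

*Proof.* Fix $\epsilon>0$. There are $0<c_1<c_2$, depending on $\epsilon$, such that for all $t\ge\epsilon$,
$$\|x-x^\dagger\|\le c_1t^{1/q}\ \Rightarrow\ R(x)\le R^\dagger+t/2,$$
$$R(x)\le R^\dagger+t\ \Rightarrow\ \|x-x^\dagger\|\le c_2t^{1/q}.$$
The first implication follows from the upper growth bound for $t\ge4C$, and from continuity for $\epsilon\le t\le4C$. The second follows from the lower growth bound.

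Put $\kappa'=\kappa^{\lceil\log_2(c_2/c_1)\rceil}$. Once $s_n\le c_1\epsilon^{1/q}$, we have for all $t\ge\epsilon$
$$D_R(t)\ge D(c_2t^{1/q})\ge\kappa'D(c_1t^{1/q})\ge\kappa'D_R(t/2).$$
In particular $D_R>0$, and Lemma C gives
$$R(x_\alpha)-R^\dagger\le\epsilon+2(\kappa')^{-r}\Theta(\alpha)\qquad(\alpha\in\Gamma). \tag{11}$$
As in Theorem 1, $\Theta(\alpha)\to\infty$ as $\alpha\to0$, so a minimizer exists.

Let $\delta_n=\|g_n-F(x^\dagger)\|$, and choose $\alpha_n\in\Gamma$ with $\alpha_n\to0$ and $\delta_n^r/\alpha_n\to0$. Then $\rho_{\alpha_n}^r\le\delta_n^r+\alpha_nR^\dagger\to0$. Also
$$0\le\Theta(\alpha_n)\le\delta_n^r/\alpha_n+R^\dagger-R(x_{\alpha_n}),$$
so (10) gives $\Theta(\alpha_n)\to0$. Hence $\min\Theta\to0$.

Since $\alpha\le1$ on $\Gamma$, it follows that $F(\hat x_n)\to F(x^\dagger)$. By (11), $\limsup R(\hat x_n)\le R^\dagger+\epsilon$. As $\epsilon$ is arbitrary, (10) completes the proof. ∎

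Condition (10) holds for an $R$-minimizing solution under the usual compactness and lower semicontinuity assumptions. If that solution is unique, the conclusion gives weak convergence, and norm convergence under the Kadec property, as in [10].

Theorems 6 and 8 together show that the Hanke–Raus rule converges almost surely under Gaussian noise for the elliptic operators of Section 5, with $L^q$, wavelet-$\ell^1$ or $BV$ penalties. These operators have dense range in $Y=H^m$, so (J) fails for them, and they need not be diagonal.

## 7. Scope

Necessity is proved for linear problems in Hilbert spaces. Rates under a noise condition independent of $x^\dagger$ require (V2), which we verified for Hilbert and $\ell^1$ penalties. For other penalties, such as total variation, Theorem 1 gives rates when $D_R$ is doubling, but from the Gaussian model we deduce only convergence.
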